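\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Fhat}{\widehat{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Nearly optimal one-pass summaries for spatial ranks and the geometric median in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stream of real numbers, read once in an arbitrary order, can be summarized by about $1/\eta$ numbers from which ranks are recovered with error $\eta$. For data in $\R^d$, standard analogues of the rank and the median are the spatial rank and the geometric median. In high dimension, the available summaries keep about $1/\eta^2$ vectors for the former and $1/\varepsilon^2$ vectors for a $(1+\varepsilon)$-approximation of the latter. We determine how much memory is needed, up to logarithmic factors. For spatial ranks the answer is $d/\eta$ bits for every $d\geq 2$, so that the univariate rate holds in all dimensions. For the geometric median we give an algorithm with $d/\sqrt{\varepsilon}+1/\varepsilon^2$ bits and prove that $d/\sqrt{\varepsilon}$ bits are necessary, which settles the question when $d\geq\varepsilon^{-3/2}$. The summary combines a small subsample with a few randomly weighted sums of the observations. Each part is a Monte Carlo approximation, and they are combined so that their errors multiply.
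\end{abstract}

\section{Introduction}

Curves, images and other vectors with many coordinates are often produced in such numbers that they can be read only once. A statistical analysis must then rely on a summary that is updated at each arrival. For the mean, a running sum is enough. Robust indicators are harder to maintain, because the weight that they give to an observation depends on the observations that come later.

For real data this difficulty is well understood. The quantile summaries of \cite{GK01} and \cite{KLL16} keep about $1/\eta$ numbers, whatever the order of arrival, and return normalized ranks with error $\eta$. A random subsample would need size $1/\eta^2$ for the same accuracy.

\medskip

We consider the multivariate version of this problem. The spatial rank of a point $x$ is the average of the unit vectors pointing from the observations to $x$. It underlies geometric quantiles (\cite{Cha96}, \cite{Kol97}) and spatial depth (\cite{VZ00}), and it remains meaningful for functional data (\cite{CC14}). It is a subgradient of the mean distance to the observations, whose minimizer is the geometric median.

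When the observations are independent and identically distributed, the averaged stochastic gradient algorithm of \cite{CCZ13} estimates the median efficiently while storing two vectors. This guarantee does not cover data that are sorted, or whose distribution drifts. For an arbitrary order, the methods that we know of keep a subsample or a weighted subset, called a coreset. A subsample of size $1/\eta^2$ gives the rank of a point with error $\eta$. A subsample of size $O(1/\varepsilon^2)$ gives a point whose mean distance to the data is within a factor $1+\varepsilon$ of the minimum (\cite{CLMPS16}), and this sample size cannot be improved (\cite{WY24}). Up to logarithms, there are coresets with $1/\varepsilon^2$ points (\cite{CSS21}), with $\sqrt d/\varepsilon$ points (\cite{HHHW23}) and, for fixed $d$, with $\varepsilon^{-d/(d+1)}$ points (\cite{AS24}). For smooth scalar kernels, discrepancy methods give coresets with about $\sqrt d/\eta$ points (\cite{KL19}, \cite{PT20}). When $d$ is large, none of these sizes is smaller than that of a subsample.

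A related line of work looks for a small subspace that contains an approximate median. \cite{BHI02} use the span of a random sample, and \cite{SV07} show that about $1/\varepsilon$ observations can span such a subspace. \cite{SW18} preserve the whole cost function with a subspace of dimension $O(1/\varepsilon^2)$ and one additional coordinate.

\medskip

We show that about $1/\eta$ vectors suffice for spatial ranks. For the median, about $1/\sqrt\varepsilon$ vectors suffice, together with about $1/\varepsilon^2$ scalars. In both cases the exponent in the number of vectors is optimal. The reason for the gain is the following. The rank is a double average, over the observations and over a random frequency. With $k$ sampled observations we can average exactly over the frequency, and with $k$ sampled frequencies we can average exactly over the observations. If we add these two estimates and subtract the one in which both are sampled, the remaining error has order $1/k$ instead of $1/\sqrt k$. Since the unit vector field is singular, this has to be done at every scale and near every possible query, with a total budget of about $k$ vectors.

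Several tools are borrowed. We use the random Fourier features of \cite{RR07}, the random partitions of \cite{DIIM04}, and counters that are opened at random times, as in \cite{EV02}. That kernel approximations can improve on the Monte Carlo rate is known in numerical integration (\cite{Bach17}, \cite{OGC17}).

\medskip

Section~\ref{sec:algo} describes the model, two properties of the median and the algorithms. The upper and lower bounds are stated in Section~\ref{sec:results}. Section~\ref{sec:example} shows on an example why observations alone would not be enough, and Section~\ref{sec:conclusion} lists what remains open. All proofs are postponed to Section~\ref{sec:proofs}.

\section{The algorithms and two properties of the median}\label{sec:algo}

\subsection{Definitions and assumptions}

Let $a_1,\dots,a_n$ be points of $\R^d$, equipped with its Euclidean norm. Write $S(z)=z/\nrm{z}$ for $z\neq0$ and $S(0)=0$. The spatial rank and the cost of a point $x$ are
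\[
R(x)=\frac1n\sum_{i=1}^n S(x-a_i),\qquad F(x)=\frac1n\sum_{i=1}^n\nrm{x-a_i}.
\]
A geometric median is a minimizer of $F$. We fix one, call it $m$, and set $F^*=F(m)$. It lies in the convex hull of the data. A point $x$ is a $(1+\varepsilon)$-approximate median if $F(x)\leq(1+\varepsilon)F^*$.

A one-pass algorithm reads $a_1,\dots,a_n$ in this order, and its answers are computed from its final state. Its memory is the largest number of bits that it keeps after an arrival. We make the usual assumptions of the streaming model.
\begin{itemize}
\item[\bf A1.] The coordinates of the $a_i$ are integers in $[-\Delta,\Delta]$, and $n$, $d$, $\Delta$ are known.
\item[\bf A2.] The sequence $(a_i)$, and the point whose rank is asked, do not depend on the random choices of the algorithm. This point is revealed after the stream.
\end{itemize}
Nothing is assumed about the distribution or the order of the data. The length $n$ is only used in advance to set logarithmic parameters, so an upper bound would do. The notation $\Ot(\cdot)$ hides a fixed power of $\log(nd\Delta/\eta)$ or of $\log(nd\Delta/\varepsilon)$. The letter $C$ denotes absolute constants, whose value may change from line to line.

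\subsection{Two properties of the median}

The first property says that the approximate medians lie in a thin cylinder. It comes from writing a Hessian-like operator as a multiple of the identity minus a nonnegative operator of controlled trace, as in \cite{CCZ13}. The consequence that at most one direction is flat is also central in \cite{CLMPS16}.

\begin{prop}\label{prop:cylinder}
Assume that $F^*>0$. There is a unit vector $v$ such that, for all $\delta\in[0,1]$, every $(1+\delta)$-approximate median can be written
\[
x=m+\alpha v+y,\qquad\text{with }\abs{\alpha}\leq3F^*\text{ and }\nrm{y}\leq4\sqrt\delta\,F^*.
\]
\end{prop}

The second property turns an error $\eta$ on one rank into an error of order $\eta^2$ on the cost. It is a perturbed form of the fixed point equation of \cite{Wei37}. To keep away from the singularities, we identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$ and look at the rank of a point $(m,h)$ above the median. The last coordinate of this rank is
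\begin{equation}\label{eq:phi}
\varphi(h)=\frac1n\sum_{i=1}^n\frac{h}{\sqrt{\nrm{m-a_i}^2+h^2}},\qquad h>0.
\end{equation}

\begin{prop}\label{prop:ranktocost}
Let $\eta\in(0,1/4]$ and suppose that $\varphi(h)=2\eta$. Then $h\leq4\eta F^*$. Moreover, if $W\in\R$ and $V\in\R^d$ satisfy
\[
\nrm{W\cdot(m,h)-(V,0)-R\big((m,h)\big)}\leq\eta,
\]
then $W>0$ and $F(V/W)\leq(1+68\eta^2)F^*$.
\end{prop}

\subsection{The algorithms}\label{sec:thealgos}

\paragraph{The rank summary.}
Fix $\eta\in(0,1/4]$. Let $Q=2^L$ be the smallest power of two that is at least $(10nd\Delta/\eta)^3$, and set
\[
J=\{-2L,\dots,2L\},\qquad K=2^{15}L^3,\qquad k=\lceil C_0L^5/\eta\rceil,\qquad p_i=\min(1,k/i),
\]
where $C_0$ is a large absolute constant. The elements of $J$ are called scales. All the random choices below are independent.

Before reading the data, we draw standard Gaussian vectors $\gamma_1,\dots,\gamma_{3L}$ and uniform variables $\theta_1,\dots,\theta_{3L}$ on $[0,1]$. The \emph{label} of a point $y$ at scale $j$ is
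\begin{equation}\label{eq:label}
\ell_j(y)=\Big(\big\lfloor 2^j\scal{\gamma_t,y}/K+\theta_t\big\rfloor\Big)_{1\leq t\leq3L}.
\end{equation}
When $a_i$ arrives, we perform three operations.
\begin{enumerate}
\item With probability $p_i$, we declare $i$ a \emph{witness} and store $(i,a_i)$.
\item With probability $p_i$, we open a \emph{counter} with index $c=i$. It stores $c$ and the labels $\ell_j(a_c)$, $j\in J$. It also draws and stores a standard Gaussian vector $g_c$, a uniform variable $\tau_c$ on $[1,2]$ and a uniform phase $\zeta_c$ on $[0,2\pi]$. These define the functions
\[
\psi_{cj}(y)=\sqrt2\cos\big(2^j\tau_c\scal{g_c,y}+\zeta_c\big),\qquad j\in J.
\]
For each scale, the counter holds a scalar $A_{cj}$ and a vector $B_{cj}$, initially zero.
\item For each $j\in J$, let $\mathcal C_{ij}$ be the set of counters $c\leq i$ with $\ell_j(a_c)=\ell_j(a_i)$, and let $n_{ij}$ be its cardinality. For each $c\in\mathcal C_{ij}$, we update
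\[
A_{cj}\leftarrow A_{cj}+\frac{\psi_{cj}(a_i)}{n_{ij}},\qquad
B_{cj}\leftarrow B_{cj}+\frac{\psi_{cj}(a_i)}{n_{ij}}\,a_i.
\]
\end{enumerate}
The algorithm gives up if the total number of witnesses and counters exceeds $200kL$. Real numbers are kept with $O(L)$ bits.

Given a query $x$, put $\beta=\sqrt{2/\pi}$ and
\[
w_i(x)=\beta\sum_{j:\,\ell_j(a_i)=\ell_j(x)}\ \frac{2^j}{n_{ij}}\sum_{c\in\mathcal C_{ij}}\psi_{cj}(x)\psi_{cj}(a_i),
\]
where the terms with $n_{ij}=0$ are omitted. This is a rough approximation of $1/\nrm{x-a_i}$. The summary determines $w_i(x)$ when $i$ is a witness. It also determines the following sum over \emph{all} observations:
\begin{equation}\label{eq:total}
\sum_{i=1}^nw_i(x)(x-a_i)=\beta\sum_{j\in J}\ \sum_{c:\,\ell_j(a_c)=\ell_j(x)}2^j\psi_{cj}(x)\,(A_{cj}\,x-B_{cj}).
\end{equation}
We use this sum as a control variate, and estimate the rank by
\begin{equation}\label{eq:estimator}
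\Rhat(x)=\frac1n\sum_{i=1}^nw_i(x)(x-a_i)+\frac1n\sum_{i\text{ witness}}\frac{S(x-a_i)-w_i(x)(x-a_i)}{p_i}.
\end{equation}
Let $E$ be the linear span of the stored observations and of the vectors $B_{cj}$. Its dimension is at most $r:=1000kL^2=\Ot(1/\eta)$. By \eqref{eq:total} and \eqref{eq:estimator},
\begin{equation}\label{eq:form}
\Rhat(x)=W(x)\,x-V(x),\qquad\text{with }W(x)\in\R\text{ and }V(x)\in E.
\end{equation}

\paragraph{The median.}
We shall see that $E$ contains an approximate median. To find it, we keep one random projection of each of many sampled observations. The directions of projection must have a short description. As in \cite{Ind06}, this is provided by the generator of \cite{Nis92}.

\begin{lem}\label{lem:seed}
For $\varepsilon\in(0,1/2)$, there is a random vector $u$ in $\R^d$, computable from a seed of $O(\log^2(d/\varepsilon))$ uniform bits, whose coordinates have $O(\log(d/\varepsilon))$ bits, and such that
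\[
\forall z\in\R^d,\qquad(1-\varepsilon)\nrm z\leq\E\abs{\scal{u,z}}\leq(1+\varepsilon)\nrm z,\qquad\E\scal{u,z}^2\leq2\nrm z^2.
\]
\end{lem}

Fix $\varepsilon\in(0,1/8]$. We run the rank summary in $\R^{d+1}$ on the points $(a_i,0)$, with $\eta=\sqrt\varepsilon/9$. The space $E$ is then a subspace of $\R^d$. Let $M=\lceil C_1(\varepsilon^{-2}+r/\varepsilon)\rceil$, where $C_1$ is a large absolute constant. Independently of the summary, we draw independent copies $u_1,\dots,u_M$ of $u$, and independent uniform indices $i_1,\dots,i_M$ by reservoir sampling (\cite{Vit85}). Only the seeds and the numbers $\scal{u_t,a_{i_t}}$ are stored. The output is a minimizer over $E$ of
\begin{equation}\label{eq:lad}
\Fhat(x)=\frac1M\sum_{t=1}^M\abs{\scal{u_t,x}-\scal{u_t,a_{i_t}}}.
\end{equation}
This is a least absolute deviation regression, hence a linear program. We also keep $a_1$ and one bit that tells whether all observations are equal. In that case the output is $a_1$.

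\section{Memory bounds}\label{sec:results}

\subsection{Spatial ranks}

Call a query $x$ \emph{admissible} if each distance $\nrm{x-a_i}$ is either zero or in $[1/Q,Q]$. The following estimate is the core of the paper.

\begin{prop}\label{prop:main}
Assume (A1) and (A2), and let $x$ be admissible. With probability at least $19/20$, the algorithm does not give up and $\|\Rhat(x)-R(x)\|\leq\eta$.
\end{prop}

Any query can be replaced by an admissible one with almost the same rank. This gives our first result.

\begin{thm}\label{thm:rank}
Assume (A1) and (A2). For every $\eta\in(0,1/2)$, there is a one-pass algorithm with memory $\Ot(d/\eta)$ which, for each $x\in\R^d$, returns with probability at least $9/10$ a vector at distance at most $\eta$ from $R(x)$.
\end{thm}

\begin{rem}
The failure probability can be reduced to $\delta$ in the usual way. Run $O(\log(1/\delta))$ independent copies, and return an answer that is within $2\eta$ of more than half of the answers. Its error is at most $3\eta$ as soon as more than half of the copies succeed. Polynomially many queries satisfying (A2) can thus be answered simultaneously with memory $\Ot(d/\eta)$.
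\end{rem}

\subsection{The geometric median}

Propositions~\ref{prop:ranktocost} and~\ref{prop:main} show that a subspace of dimension $\Ot(1/\sqrt\varepsilon)$, built in one pass, contains an approximate median. The query $(m,h)$ appears only in the proof, and the algorithm does not need to know it.

\begin{prop}\label{prop:span}
Assume (A1), (A2) and $F^*>0$. Let $\varepsilon\in(0,1/8]$. With probability at least $19/20$, the median algorithm does not give up and $E$ contains a $(1+\varepsilon)$-approximate median.
\end{prop}

Thanks to Proposition~\ref{prop:cylinder}, the regression \eqref{eq:lad} locates such a point from only $\Ot(\varepsilon^{-2})$ scalars.

\begin{thm}\label{thm:median}
Assume (A1) and (A2). For every $\varepsilon\in(0,1/2)$, there is a one-pass algorithm with memory
\[
\Ot\left(\frac{d}{\sqrt\varepsilon}+\frac1{\varepsilon^2}\right)
\]
which returns a $(1+\varepsilon)$-approximate median with probability at least $9/10$.
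\end{thm}

\subsection{Lower bounds}

The next theorem puts no restriction on the form of the summary or on the computation time. It holds even if the random bits are not counted in the memory.

\begin{thm}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds for all $d\geq2$.
\begin{itemize}
\item[(i)] Let $\eta\leq1/16$. A one-pass algorithm that answers each rank query with error at most $\eta$, with probability at least $2/3$, needs memory $cd/\eta$. This holds for some $n\leq1/\eta$ and $\Delta\leq C\sqrt d/\eta$.
\item[(ii)] Let $\varepsilon\leq2^{-14}$. A one-pass algorithm that returns a $(1+\varepsilon)$-approximate median with probability at least $2/3$ needs memory $cd/\sqrt\varepsilon$. This holds for some $n\leq1/\sqrt\varepsilon$ and $\Delta\leq C\sqrt{d/\varepsilon}$.
\end{itemize}
\end{thm}

Up to logarithmic factors, Theorem~\ref{thm:rank} is therefore optimal for all $d\geq2$, and Theorem~\ref{thm:median} is optimal for $d\geq\varepsilon^{-3/2}$.

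\section{An illustration}\label{sec:example}

These rates cannot be reached by answering with linear combinations of a few stored observations, however the observations and the coefficients are chosen. Let $b_0,\dots,b_n$ be the canonical basis of $\R^{n+1}$ and take $a_i=b_0+b_i$. Then $F^*\leq F(b_0)=1$. If $x=\sum_{i\in I}\lambda_ia_i$ with $\abs I=q$, the Cauchy--Schwarz inequality gives
\[
\nrm{x-b_0}^2=\Big(1-\sum_{i\in I}\lambda_i\Big)^2+\sum_{i\in I}\lambda_i^2\geq\frac1{q+1}.
\]
For $i\notin I$ we have $\nrm{x-a_i}^2=1+\nrm{x-b_0}^2$, so that
\[
F(x)\geq\Big(1-\frac qn\Big)\sqrt{1+\frac1{q+1}}.
\]
When $n$ is large, a $(1+\varepsilon)$-approximate median of this form needs $q$ of order at least $1/\varepsilon$. Likewise, $-\sqrt2R(0)$ is at distance $1/\sqrt n$ from $b_0$, so an approximation of $R(0)$ with error $\eta$ needs $q$ of order at least $1/\eta^2$. By storing sums of many observations, our summary divides both exponents by two.

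\section{Concluding remarks}\label{sec:conclusion}

Measured in stored vectors, and up to logarithms, spatial ranks are no more costly to summarize than univariate ranks. The powers of the logarithm in our bounds are large. We have not tried to reduce them, and the constants given here are not meant for practical use.

For the median, the bounds do not match when $d$ is much smaller than $\varepsilon^{-3/2}$. The term $\varepsilon^{-2}$ comes from the axis of the cylinder in Proposition~\ref{prop:cylinder}. The coresets quoted in the introduction show that this term is not optimal in fixed dimension. We do not know whether memory $\Ot(d/\sqrt\varepsilon)$ is enough for all $d$.

Two other extensions would be of interest. The first is to allow queries that depend on the summary, which (A2) excludes. The second is to allow deletions. Our counters are placed according to the observations already seen, and the analysis does not apply if most of these are later removed.

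\section{Proofs}\label{sec:proofs}

\subsection{Convexity --- Proofs of Propositions \ref{prop:cylinder} and \ref{prop:ranktocost}}

In this subsection $r_i=\nrm{m-a_i}$. Since $0$ is a subgradient of $F$ at $m$, there are vectors $e_i$ such that
\begin{equation}\label{eq:balance}
\nrm{e_i}\leq1,\qquad m-a_i=r_ie_i,\qquad\sum_{i=1}^ne_i=0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cylinder}]
Let $x$ be a $(1+\delta)$-approximate median and $z=x-m$. By the triangle inequality, $\nrm z\leq F(x)+F(m)\leq3F^*$, and so $\nrm{x-a_i}\leq r_i+3F^*$. Whether $r_i$ vanishes or not, we have $\scal{e_i,x-a_i}=r_i+\scal{e_i,z}$ and
\[
\nrm{x-a_i}^2-\scal{e_i,x-a_i}^2=\nrm z^2-\scal{e_i,z}^2.
\]
Factoring the left-hand side, we get
\[
\nrm{x-a_i}-r_i-\scal{e_i,z}\geq\frac{\nrm z^2-\scal{e_i,z}^2}{2(r_i+3F^*)}.
\]
We average over $i$ and use \eqref{eq:balance}. This gives $\delta F^*\geq\frac12\scal{z,(wI-T)z}$, where
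\[
w=\frac1n\sum_{i=1}^n\frac1{r_i+3F^*},\qquad T=\frac1n\sum_{i=1}^n\frac{e_ie_i^{\top}}{r_i+3F^*}.
\]
Jensen's inequality yields $w\geq1/(4F^*)$. The matrix $T$ does not depend on $x$, is positive semidefinite, and has trace at most $w$. Its largest eigenvalue is thus at most $w$, and the others are at most $w/2$. Let $v$ be a unit eigenvector for the largest one, and write $z=\alpha v+y$ with $y\perp v$. Then $\abs\alpha\leq3F^*$ and
\[
\delta F^*\geq\frac w4\nrm y^2\geq\frac{\nrm y^2}{16F^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ranktocost}]
Let $s_i=\sqrt{r_i^2+h^2}$. Since $s_i\leq r_i+h$, Jensen's inequality gives $2\eta=\varphi(h)\geq h/(F^*+h)$. Hence $h\leq4\eta F^*$.

The rank of $(m,h)$ is $(\rho,2\eta)$, where, by \eqref{eq:balance},
\[
\rho=\frac1n\sum_{i=1}^n\frac{m-a_i}{s_i}=\frac1n\sum_{i=1}^n\frac{r_i-s_i}{s_i}\,e_i.
\]
As $0\leq s_i-r_i\leq h$, we have $\nrm\rho\leq\varphi(h)=2\eta$. The hypothesis therefore implies $Wh\geq\eta$ and $\nrm{Wm-V}\leq3\eta$. In particular $W>0$, and $z=V/W-m$ has norm at most $3h$.

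For each $i$, the inequality between arithmetic and geometric means gives
\[
\nrm{m+z-a_i}\leq\frac{\nrm{m+z-a_i}^2+s_i^2}{2s_i}\leq s_i+\frac{\scal{m-a_i,z}}{s_i}+\frac{\nrm z^2}{2s_i}.
\]
Moreover $s_i\leq r_i+h^2/s_i$, and the average of the $1/s_i$ is $2\eta/h$. Averaging over $i$,
\[
F(V/W)-F^*\leq2\eta h+6\eta h+9\eta h=17\eta h\leq68\eta^2F^*.\qedhere
\]
\end{proof}

\subsection{Proofs of Proposition \ref{prop:main} and Theorem \ref{thm:rank}}

\begin{proof}[Proof of Proposition \ref{prop:main}]
In Steps 1 to 4 we study the algorithm with exact real numbers and without the rule for giving up. Step 5 removes these two simplifications. We write $r_i=\nrm{x-a_i}$ and
\[
I_j=\{i:\ \ell_j(a_i)=\ell_j(x)\},\qquad j\in J.
\]
The letter $Z$ denotes a standard real Gaussian variable, so that $\PP(\abs Z>t)\leq e^{-t^2/2}$. Note that $n\leq Q$, $L\geq16$ and $\abs J+1\leq5L$.

\paragraph{Step 1 --- The cell of the query.}
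Let $\Omega_x$ be the event that, for all $i\leq n$ and $j\in J$,
\begin{equation}\label{eq:cell}
2^jr_i\leq\sqrt{2L}\quad\Longrightarrow\quad i\in I_j\quad\Longrightarrow\quad2^jr_i\leq2K.
\end{equation}
It depends only on the $\gamma_t$ and $\theta_t$. We claim that $\PP(\Omega_x)\geq0.99$.

Outside an event of probability $3Ln\,e^{-3L}\leq3L/Q^2$, we have $\abs{\scal{\gamma_t,x-a_i}}\leq\sqrt{6L}\,r_i$ for all $t$ and $i$. If $2^jr_i\leq\sqrt{2L}$, the numbers whose integer parts define $\ell_j(x)$ and $\ell_j(a_i)$ then differ by at most $4L/K$. Each number $2^j\scal{\gamma_t,x}/K+\theta_t$ is uniform modulo one. The probability that one of them is within $4L/K$ of an integer is thus at most $3L\cdot5L\cdot8L/K<0.004$. If this does not happen either, the first implication holds.

If $2^jr_i>2K$, then $i\in I_j$ requires $\abs{\scal{\gamma_t,x-a_i}}<r_i/2$ for all $t$. This has probability $\PP(\abs Z<1/2)^{3L}\leq Q^{-3}$. The second implication therefore fails with probability at most $5L/Q^2$, and the claim follows.

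In Steps 2 to 4 we fix values of the $\gamma_t$ and $\theta_t$ for which $\Omega_x$ holds. Expectations refer to the other random choices.

\paragraph{Step 2 --- Decomposition of the unit vector.}
For $j\in\Z$ and $s\geq0$, let
\[
\kappa_j(s)=\beta\int_{2^j}^{2^{j+1}}e^{-t^2s^2/2}\,dt.
\]
Integrating successively over $\zeta_c$, $g_c$ and $\tau_c$, we find for $j\in J$
\begin{equation}\label{eq:feature}
\E\big[\beta2^j\psi_{cj}(x)\psi_{cj}(a_i)\big]=\beta2^j\int_1^2e^{-4^j\tau^2r_i^2/2}\,d\tau=\kappa_j(r_i).
\end{equation}
For $s>0$ we have $s\kappa_j(s)=\PP(2^js\leq\abs Z<2^{j+1}s)$, and these numbers add up to one. Hence
\[
S(x-a_i)=\sum_{j\in\Z}\kappa_j(r_i)\,(x-a_i),
\]
all terms being zero if $r_i=0$.

Let us keep only the indices $j\in J$ for which $i\in I_j$. Suppose that $r_i>0$, so that $1/Q\leq r_i\leq Q$. The terms with $j<-2L$ have total norm $\PP(\abs Z<r_i/Q^2)\leq1/Q$. Every other discarded term satisfies $2^jr_i>\sqrt{2L}$. This follows from \eqref{eq:cell} if $j\in J$, and from $2^jr_i\geq2Q$ if $j>2L$. These terms have total norm at most $\PP(\abs Z>\sqrt{2L})\leq1/Q$. Thus, for all $i$,
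\begin{equation}\label{eq:truncation}
\Big\|S(x-a_i)-\sum_{j\in J:\,i\in I_j}\kappa_j(r_i)(x-a_i)\Big\|\leq\frac2Q.
\end{equation}

\paragraph{Step 3 --- The counters make the residuals small.}
If $k\geq n$, every observation is a witness with $p_i=1$, and $\Rhat(x)=R(x)$. In Steps 3 and 4 we may therefore assume that $p:=k/n<1$. Note that $p_i\geq p$ for all $i$. Define the residuals
\[
\rho_i=S(x-a_i)-w_i(x)(x-a_i),
\]
and, for $i\in I_j$,
\[
\rho_{ij}=\Big(\kappa_j(r_i)-\frac{\beta2^j}{n_{ij}}\sum_{c\in\mathcal C_{ij}}\psi_{cj}(x)\psi_{cj}(a_i)\Big)(x-a_i),
\]
where the second term in the bracket is absent if $n_{ij}=0$. By \eqref{eq:truncation} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\nrm{\rho_i}^2\leq5L\Big(\frac4{Q^2}+\sum_{j\in J:\,i\in I_j}\nrm{\rho_{ij}}^2\Big).
\end{equation}

Condition on the times at which counters are opened. This determines the sets $\mathcal C_{ij}$. The variables $\beta2^j\psi_{cj}(x)\psi_{cj}(a_i)$, $c\in\mathcal C_{ij}$, are then independent and bounded by $2^{j+1}$. By \eqref{eq:feature}, their mean is $\kappa_j(r_i)$. If $i\in I_j$ and $n_{ij}\geq1$, it follows from \eqref{eq:cell} that the conditional expectation of $\nrm{\rho_{ij}}^2$ is at most
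\[
\frac{4(2^jr_i)^2}{n_{ij}}\leq\frac{16K^2}{n_{ij}}.
\]
If $n_{ij}=0$, then $\nrm{\rho_{ij}}=r_i\kappa_j(r_i)\leq1$. In both cases the conditional expectation is at most $32K^2/(n_{ij}+1)$.

Now let $i$ be the $l$-th element of $I_j$ in order of arrival. All elements of $I_j$ have the same label at scale $j$. Consequently $n_{ij}$ is the number of counters opened at the first $l$ elements of $I_j$, and it stochastically dominates a binomial variable $Y$ with parameters $l$ and $p$. Since
\[
\E\frac1{Y+1}=\frac{1-(1-p)^{l+1}}{(l+1)p}\leq\frac1{(l+1)p},
\]
we obtain, for each $j\in J$,
\[
\sum_{i\in I_j}\E\nrm{\rho_{ij}}^2\leq\frac{32K^2}p\sum_{l=1}^n\frac1{l+1}\leq\frac{32K^2L}p.
\]
This bound depends neither on the number of observations in the cell nor on their order. Summing \eqref{eq:CS} over $i$, we conclude that
\begin{equation}\label{eq:residuals}
\sum_{i=1}^n\E\nrm{\rho_i}^2\leq\frac{CK^2L^3}p.
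\end{equation}

\paragraph{Step 4 --- The witnesses estimate the sum of the residuals.}
Let $\xi_i$ be the indicator that $i$ is a witness. By \eqref{eq:estimator},
\[
\Rhat(x)-R(x)=\frac1n\sum_{i=1}^n\Big(\frac{\xi_i}{p_i}-1\Big)\rho_i.
\]
The factors $\xi_i/p_i-1$ are independent, centered, and independent of the residuals. Their variance is at most $1/p$. With \eqref{eq:residuals}, this gives
\[
\E\|\Rhat(x)-R(x)\|^2\leq\frac1{n^2p}\sum_{i=1}^n\E\nrm{\rho_i}^2\leq\frac{CK^2L^3}{n^2p^2}\leq\frac{CL^9}{k^2}.
\]
If $C_0$ is large enough, Markov's inequality shows that the error exceeds $\eta/2$ with probability at most $0.01$.

\paragraph{Step 5 --- Size and finite precision.}
The expected number of witnesses and counters is $2\sum_ip_i\leq2k(1+\ln n)\leq2kL$. The algorithm thus gives up with probability at most $0.01$.

Round the $\gamma_t$, $\theta_t$, $g_c$, $\tau_c$, $\zeta_c$, and each increment of $A_{cj}$ and $B_{cj}$, to multiples of $Q^{-C_2}$, where $C_2$ is a large absolute constant. With probability at least $0.995$, all Gaussian coordinates are bounded by $Q$. Since $\nrm x\leq2Q$, rounding then moves each number inside the integer parts in \eqref{eq:label} by at most $Q^{-3}$, for $y\in\{x,a_1,\dots,a_n\}$. There are at most $15L^2(n+1)$ such numbers, and each is uniform modulo one. So no label changes, except on an event of probability less than $0.005$.

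When no label changes, the sets $\mathcal C_{ij}$ are the same as before. Every term of \eqref{eq:total} and \eqref{eq:estimator} is then a Lipschitz function of the rounded quantities. The Lipschitz constants and the number of terms are bounded by fixed powers of $Q$. For $C_2$ large, $\Rhat(x)$ thus moves by at most $1/Q\leq\eta/2$. All stored numbers are bounded by a fixed power of $Q$, and so have $O(L)$ bits. Identity \eqref{eq:form} remains exact, with $E$ spanned by the vectors that are actually stored.

The failure probabilities in Steps 1, 4 and 5 add up to at most $0.04$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
There are $O(kL)$ witnesses and counters. Each uses $O(L)$ vectors, scalars and labels, and the labels require $3L$ further vectors. The memory is therefore $\Ot(d/\eta)$.

It remains to replace an arbitrary query $x$ by an admissible one. We use the inequality
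\begin{equation}\label{eq:signs}
\nrm{S(y)-S(z)}\leq\frac{2\nrm{y-z}}{\nrm z},\qquad z\neq0.
\end{equation}
If $\nrm x>Q/2$, let $x'=QS(x)/2$. Both $S(x-a_i)$ and $S(x'-a_i)$ are within $4\sqrt d\Delta/Q$ of $S(x)$. If $\nrm x\leq Q/2$ and $0<\nrm{x-z}<1/Q$ for some $z\in\Z^d$, let $x'=z+S(x-z)/Q$. The unit vectors from observations equal to $z$ are unchanged, and the others move by at most $4/Q$. Otherwise, let $x'=x$.

In all cases $x'$ is admissible and $\nrm{R(x')-R(x)}\leq\eta$. By Proposition~\ref{prop:main}, $\Rhat(x')$ is within $2\eta$ of $R(x)$ with probability at least $19/20$. We conclude by running the algorithm with $\eta/2$ in place of $\eta$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:seed}, Proposition \ref{prop:span} and Theorem \ref{thm:median}}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
By homogeneity, it is enough to consider unit vectors $z$. Let $u^0$ be a standard Gaussian vector multiplied by $\sqrt{\pi/2}$. Then $\E|\langle u^0,z\rangle|=1$ and $\E\langle u^0,z\rangle^2=\pi/2$. Truncating and discretizing the Gaussian quantile function, we obtain a vector $u^1$ with $\E\|u^1-u^0\|^2\leq(\varepsilon/10)^2$. Each of its coordinates has $b=O(\log(d/\varepsilon))$ bits and is a function of its own block of $b$ uniform bits.

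We use the following theorem of \cite{Nis92}. For $s\geq\log_2t$, there is an explicit map from $O(s\log t)$ bits to $t$ bits whose output cannot be distinguished from uniform bits, with advantage more than $2^{-s}$, by any branching program of width $2^s$ that reads the $t$ bits once and in order.

For fixed $z$, such a program, with $t=db$ and $s=O(b)$, computes $\langle u^1,z\rangle$ with error at most $\varepsilon/100$ on every input, by keeping a rounded partial sum. Define $u$ like $u^1$, but from the output of the generator. The laws of the final state in the two cases are within $2^{-s}$ in total variation. The computed values are bounded by a fixed power of $d/\varepsilon$. If $s$ is a large enough multiple of $b$, their first two absolute moments thus change by at most $\varepsilon/100$. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
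Two of the observations are distinct integer points, so $F^*\geq1/n$. The function $\varphi$ defined in \eqref{eq:phi} is continuous and tends to one at infinity. We distinguish two cases.

Suppose first that $\varphi(1/Q)<2\eta$. There is then $h>1/Q$ with $\varphi(h)=2\eta$, and $h\leq F^*$ by Proposition~\ref{prop:ranktocost}. As $m$ is in the convex hull of the data, the distances from $(m,h)$ to the observations lie between $1/Q$ and $4\sqrt d\Delta\leq Q$. This query is admissible, and it depends only on the data. By Proposition~\ref{prop:main} and \eqref{eq:form}, the hypothesis of Proposition~\ref{prop:ranktocost} holds with probability at least $19/20$, for some $W\in\R$ and $V\in E$. The point $V/W$ belongs to $E$, and it is a $(1+\varepsilon)$-approximate median because $68\eta^2\leq\varepsilon$.

Suppose now that $\varphi(1/Q)\geq2\eta$. In the average defining $\varphi(1/Q)$, all terms are at most one, and those with $\nrm{m-a_i}>1/(\eta Q)$ are at most $\eta$. At least $\eta n$ observations are therefore within $1/(\eta Q)$ of $m$. Each of them is a $(1+\varepsilon)$-approximate median, since $F$ is $1$-Lipschitz and $1/(\eta Q)\leq\varepsilon/n\leq\varepsilon F^*$. The probability that none of them is a witness is at most $e^{-\eta k}\leq0.01$. The probability of giving up is at most $0.01$ as well.
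\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:median}]
We show that, for $\varepsilon\leq1/8$, the algorithm of Section~\ref{sec:thealgos} returns a $(1+8\varepsilon)$-approximate median. The theorem follows by rescaling $\varepsilon$. The rank summary takes $\Ot(d/\sqrt\varepsilon)$ bits. Since $r=\Ot(1/\sqrt\varepsilon)$, the seeds and the projections take $\Ot(M)=\Ot(\varepsilon^{-2})$ bits.

If $F^*=0$ the output is exact, so assume $F^*>0$. Condition on the rank summary, and suppose that $E$ contains a $(1+\varepsilon)$-approximate median $x_0$. Let $\overline F(x)=\E\Fhat(x)$. By Lemma~\ref{lem:seed},
\[
(1-\varepsilon)F\leq\overline F\leq(1+\varepsilon)F.
\]
Introduce the compact set $\mathcal K=\{x\in E:F(x)\leq(1+8\varepsilon)F^*\}$ and the variable
\[
D=\sup_{x\in\mathcal K}\abs{(\Fhat-\overline F)(x)-(\Fhat-\overline F)(x_0)}.
\]
The $t$-th term of $\Fhat(x)-\Fhat(x_0)$ is a $1$-Lipschitz function of $\scal{u_t,x-x_0}$ that vanishes at zero. Symmetrization and the contraction principle (\cite{LT91}, Lemma 6.3 and Theorem 4.12), each of which costs a factor two, give
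\[
\E D\leq4\,\E\sup_{x\in\mathcal K}\abs{\scal{U,x-x_0}},\qquad U=\frac1M\sum_{t=1}^M\sigma_tu_t,
\]
where the $\sigma_t$ are independent random signs. By Lemma~\ref{lem:seed}, $\E\scal{U,z}^2\leq2\nrm z^2/M$ for all $z$.

Apply Proposition~\ref{prop:cylinder} with $\delta=8\varepsilon$ to $x\in\mathcal K$ and to $x_0$. We get $x-x_0=\alpha v+y$, with $\abs\alpha\leq6F^*$ and $\nrm y\leq24\sqrt\varepsilon F^*$. Let $P$ be the orthogonal projection onto $E$. Since $x-x_0\in E$,
\[
\abs{\scal{U,x-x_0}}=\abs{\scal{PU,\alpha v+y}}\leq6F^*\abs{\scal{U,Pv}}+24\sqrt\varepsilon F^*\nrm{PU}.
\]
We have $\E\scal{U,Pv}^2\leq2/M$ and $\E\nrm{PU}^2\leq2r/M$. Therefore, if $C_1$ is large enough,
\[
\E D\leq CF^*\,\frac{1+\sqrt{\varepsilon r}}{\sqrt M}\leq\frac{\varepsilon F^*}{20}.
\]
So $D\leq\varepsilon F^*$ with probability at least $19/20$. On this event, every $x\in E$ with $F(x)=(1+8\varepsilon)F^*$ satisfies
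\begin{align*}
\Fhat(x)-\Fhat(x_0)&\geq\big((1-\varepsilon)(1+8\varepsilon)-(1+\varepsilon)^2-\varepsilon\big)F^*\\
&=(4\varepsilon-9\varepsilon^2)F^*>0.
\end{align*}
If a minimizer of $\Fhat$ on $E$ were outside $\mathcal K$, the segment joining it to $x_0$ would contain such a point $x$. Convexity would give $\Fhat(x)\leq\Fhat(x_0)$, a contradiction. With Proposition~\ref{prop:span}, the output thus belongs to $\mathcal K$ with probability at least $9/10$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We hide $d$ bits near each of $N$ known sites, and show that the end of the stream can single out any one of the sites.

\paragraph{Step 1 --- The streams.}
Let $q\geq1$ be an integer, $N=q^2$ and $\lambda=400q\lceil\sqrt d\rceil$. Let $z_1,\dots,z_N$ be the points of the planar grid $\{\lambda,2\lambda,\dots,q\lambda\}^2\times\{0\}^{d-2}$. At most $8l$ of them are at distance $l\lambda$ from a given one in the supremum norm, so that
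\begin{equation}\label{eq:grid}
\forall j,\qquad\sum_{i\neq j}\frac1{\nrm{z_i-z_j}}\leq\frac{8q}\lambda.
\end{equation}
Let $\sigma_1,\dots,\sigma_N$ be independent and uniform on $\{-1,1\}^d$. The $j$-th stream starts with the $N$ points $a_i=z_i+\sigma_i$, which do not depend on $j$. It ends with the $N-1$ reflected sites $2z_j-z_i$, $i\neq j$, which do not depend on the $\sigma_i$. Its length is $n=2N-1$, and its coordinates are integers bounded by $CN\sqrt d$.

In the $j$-th stream, the contribution to $nR(x)$ of the observations other than $a_j$ is
\[
b(x)=\sum_{i\neq j}\big(S(x-z_i-\sigma_i)+S(x-2z_j+z_i)\big).
\]
Suppose that $\nrm{x-z_j}\leq\sqrt d$. We compare the two terms with the opposite vectors $S(z_j-z_i)$ and $S(z_i-z_j)$. By \eqref{eq:signs} and \eqref{eq:grid},
\begin{equation}\label{eq:force}
\nrm{b(x)}\leq\sum_{i\neq j}\frac{6\sqrt d}{\nrm{z_i-z_j}}\leq\frac{48q\sqrt d}\lambda\leq\frac18.
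\end{equation}

\paragraph{Step 2 --- Decoding.}
We check that a correct answer on the $j$-th stream yields a vector $y$ such that
\begin{equation}\label{eq:decode}
\nrm{y-\sigma_j}\leq\sqrt d/4.
\end{equation}

For (i), take $q=\lfloor(16\eta)^{-1/2}\rfloor$, so that $n\eta\leq1/8$ and $N\geq1/(64\eta)$. We have $nR(z_j)=-\sigma_j/\sqrt d+b(z_j)$. If $\rho$ is within $\eta$ of $R(z_j)$, then $y=-n\sqrt d\,\rho$ satisfies \eqref{eq:decode}, by \eqref{eq:force}.

For (ii), take $q=\lfloor(128\sqrt\varepsilon)^{-1/2}\rfloor$, so that $\varepsilon N^2\leq2^{-14}$ and $N\geq1/(512\sqrt\varepsilon)$. By convexity and \eqref{eq:force}, for all $x$,
\[
nF(x)\geq nF(a_j)+\nrm{x-a_j}+\scal{b(a_j),x-a_j}\geq nF(a_j)+\frac78\nrm{x-a_j}.
\]
The median is thus $a_j$. All observations are within $2q\lambda$ of it, so $nF^*\leq4Nq\lambda\leq3200N^2\sqrt d$. Any $(1+\varepsilon)$-approximate median $x$ therefore satisfies
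\[
\nrm{x-a_j}\leq\frac87\cdot3200\,\varepsilon N^2\sqrt d\leq\frac{\sqrt d}4,
\]
and $y=x-z_j$ satisfies \eqref{eq:decode}.

\paragraph{Step 3 --- The entropy bound.}
Under \eqref{eq:decode}, the signs of $y$ and $\sigma_j$ differ in at most $d/16$ coordinates. Let $X$ be the state of the algorithm after the first $N$ observations, and let $\omega$ denote all its random bits. From $(X,\omega)$ we can finish the run on each of the $N$ streams, and so guess all $Nd$ coordinates of $\sigma=(\sigma_1,\dots,\sigma_N)$. Each run succeeds with probability at least $2/3$. The expected proportion of wrong guesses is thus at most $\frac13+\frac23\cdot\frac1{16}=\frac38$.

Let $H$ denote entropy in bits and $H_2$ the binary entropy function. Subadditivity, Fano's inequality for each coordinate, and the concavity of $H_2$ give $H(\sigma\mid X,\omega)\leq NdH_2(3/8)$. Since $\sigma$ is independent of $\omega$,
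\[
H(X\mid\omega)\geq H(\sigma\mid\omega)-H(\sigma\mid X,\omega)\geq Nd\big(1-H_2(3/8)\big)\geq\frac{Nd}{25}.
\]
The memory is therefore at least a constant multiple of $Nd$. Both statements follow from the lower bounds on $N$ in Step 2. \qed

\end{document}
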